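\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Gb}{\mathbf{G}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\Bf}{\mathfrak{B}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ex}{ex}

\title{When do cycle matroids converge?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\tableofcontents}

\begin{abstract}
We prove that the cycle matroids of a sequence of bounded-degree graphs are
quotient-convergent if and only if the sequence can be made local-global
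convergent by deleting a vanishing fraction of edges per node and applying
Whitney's operations. For $5$-connected graphs the two notions of convergence
coincide. We also prove that the extreme points of the base polytope of the
matroid of a graphing are exactly its hyperfinite essential spanning forests.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite graph with $|G|$ nodes, and let $r_G$ be the rank
function of its cycle matroid. Lov\'asz \cite{Lov} extended the normalized rank
function $\rho_G=r_G/|G|$ to graphings, the limit objects of bounded-degree
graphs. He proved that the total rank $\rho_G(E)$ converges along every locally
(Benjamini--Schramm) convergent sequence, and asked for a limit theory of the
whole setfunction. Our goal is to determine exactly when this setfunction
converges. All graphs below are simple, with degrees bounded by a fixed $D$, and
in all graph sequences the number of nodes tends to infinity.

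The appropriate notion was introduced by B\'erczi, Borb\'enyi, Lov\'asz and
T\'oth \cite{BBLT1}. A map $c:E\to[k]$ defines a \emph{quotient} of $\rho_G$,
the setfunction $I\mapsto\rho_G(c^{-1}(I))$ on the subsets of $[k]$. Let
$Q_k(G)$ be the set of these quotients. The rank functions $\rho_{G_n}$ are
\emph{quotient-convergent} if $Q_k(G_n)$ converges in Hausdorff distance for
every $k$.

There is a similar notion for the graphs themselves \cite{BR,HLS}. For a
coloring $c:V\to[k]$, let $P_r(G,c)$ be the distribution of the colored $r$-ball
(an induced subgraph) about a uniform random node, and let $Q_{k,r}(G)$ be the
set of these distributions. The sequence $(G_n)$ is \emph{local-global
convergent} if $Q_{k,r}(G_n)$ converges in Hausdorff distance for all $k$ and
$r$. The limit can then be represented by a graphing \cite{HLS}. It was proved in
\cite{BBLT2} that local-global convergence to a graphing $\Gb$ implies
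quotient-convergence to $\rho_\Gb$, and that local convergence does not. Chen,
Liu, Xiao and Zhang \cite{CLXZ} showed that the limit of a quotient-convergent
sequence of cycle matroids of connected graphs is the matroid of a graphing.

Is local-global convergence also necessary? There are two obvious reasons why it
is not. The limit does not notice the deletion of $o(|G_n|)$ edges, and the
matroid does not notice Whitney's operations \cite{Wh}: splitting and joining at
cut nodes, and twisting at $2$-node cuts. Call $(H_n)$ a \emph{twin} of $(G_n)$
if $|H_n|=|G_n|$ and the cycle matroid of $H_n$ is isomorphic to that of
$G_n-Z_n$, for some set $Z_n$ of $o(|G_n|)$ edges. (The degrees of $H_n$ are also
bounded by $D$.) Our main result, Theorem \ref{THM:MAIN}, says that there are no
other reasons:
\begin{quote}
\emph{The rank functions $\rho_{G_n}$ are quotient-convergent if and only if
$(G_n)$ has a local-global convergent twin.}
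\end{quote}
For $5$-connected graphs, and for $3$-connected expanders, it follows that the
matroids converge if and only if the graphs converge in the local-global sense.
For $4$-connected graphs this fails.

The closest earlier work in the converse direction is that of Borb\'enyi, Terlov
and T\'oth \cite{BTT}. They extend Whitney's theorems to graphings. They also
show that, under suitable connectivity assumptions, an edge map between large
finite graphs that nearly preserves the rank of every set is nearly induced by an
isomorphism. The threshold between $4$- and $5$-connectivity already appears
there. Their starting point is a given edge map. Quotient-convergence provides no
such map, and it compares graphs of very different sizes. We have to recover the
stars of the nodes from the ranks of boundedly many large edge sets. We do this
by comparing two ways of deleting edges at random: class by class, and one by
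one. The two give the same expected rank only if the classes can be split into
small cuts.

A second problem left open in \cite{Lov} is to describe the bases of the limit
matroid, understood as extremal minorizing measures. The exposed points of the
base polytope were identified in \cite{BBLT2} as the hyperfinite essential
spanning forests. The authors asked whether there are other extreme points, and
the question is still listed as open in \cite{BIS}. We show in Theorem
\ref{THM:BASES} that there are none.

\section{Binary subspaces}

\subsection{Near containment}

We consider the subsets of a finite set $Y$ as vectors over $\mathbb F_2$, and
write $\langle\cA\rangle$ for the span of a family $\cA$. For a subspace
$U\subseteq2^Y$ and $A\subseteq Y$, let
\[
U[A]=\{u\in U:~u\subseteq A\},\qquad U|_A=\{u\cap A:~u\in U\}.
\]
If $A$ and $\omega$ are disjoint, then
\begin{equation}\label{EQ:TRACE}
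\dim U[\omega\cup A]-\dim U[\omega]=\dim\,(U|_{Y\setminus\omega})[A]
=\dim\,(U[\omega\cup A]|_A).
\end{equation}
We measure how far a subspace $V$ is from being contained in $U$ by its
\emph{excess}
\[
\ex(V,U)=\dim(V+U)-\dim U.
\]
This is increasing and subadditive in $V$, decreasing in $U$, and does not
increase when the same linear map is applied to both spaces.

The \emph{cut space} $U(G)\subseteq2^E$ of a graph is spanned by the stars of its
nodes; its members are called \emph{cuts}. We have $\dim U(G)|_X=r_G(X)$ and
$U(G-Z)=U(G)|_{E\setminus Z}$. In particular, graphs with the same cut space have
the same cycle matroid.

\begin{lemma}\label{LEM:REMOVAL}
Let $G$ and $H$ have the same edge set. Then $U(G-Z)=U(H-Z)$ for some edge set
$Z$ with
\[
|Z|\le D\big(\ex(U(G),U(H))+\ex(U(H),U(G))\big).
\]
\end{lemma}

\begin{proof}
If the cut spaces differ, then a star $S$ of one graph, say of $G$, is not a cut
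of the other. Delete $S$ from both graphs. This projects $(U(G)+U(H))/U(H)$ onto
the corresponding space of the new graphs, and the nonzero class of $S$ is in the
kernel. So the first excess drops, and the second does not increase. Repeat.
\end{proof}

\subsection{Random subsets}

For $p\in[0,1]^Y$, let $Y_p$ contain each $a\in Y$ independently with probability
$p_a$; a number $t$ will also stand for the constant vector. For a subspace
$U\subseteq2^Y$, put $f_U(p)=\E\dim U[Y_p]$. This is a multilinear polynomial
whose first partial derivatives lie in $[0,1]$. For distinct $a,a'\notin\omega$,
it follows from \eqref{EQ:TRACE} that
\begin{equation}\label{EQ:SECOND}
\dim U[\omega+a+a']-\dim U[\omega+a]-\dim U[\omega+a']+\dim U[\omega]
\end{equation}
equals $1$ if $(U|_{Y\setminus\omega})[\{a,a'\}]=\{\emptyset,\{a,a'\}\}$, and $0$
otherwise. So all second partial derivatives of $f_U$ are nonnegative. With
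Jensen's inequality, this gives the following well-known property of multilinear
extensions (see \cite{CCPV}).

\begin{lemma}\label{LEM:CONVEX}
Let $p$ be constant on each of the disjoint sets $S_1,\dots,S_q$. Then $f_U$ is
convex in each of these $q$ values. If the values are replaced by independent
$[0,1]$-valued random variables with the same means, then the expectation of
$f_U$ is at least $f_U(p)$.
\end{lemma}

A \emph{transversal} of disjoint sets $Y_1,\dots,Y_d$ consists of one element from
each. If $U$ is spanned by $m$ disjoint transversals, and $p$ has the value $p_j$
on $Y_j$, then $f_U(p)=mp_1\cdots p_d$. We need a stable converse.

\begin{lemma}\label{LEM:SPLIT}
For all $d\ge1$ and $\gamma>0$ there is a $\beta>0$ with the following property.
Let $m>0$, let $Y$ be the disjoint union of sets $Y_1,\dots,Y_d$ with
$\big||Y_j|-m\big|\le\beta m$, and let $U\subseteq2^Y$ be a subspace such that
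\[
|f_U(p_1,\dots,p_d)-mp_1\cdots p_d|\le\beta m\qquad(0\le p_1,\dots,p_d\le1).
\]
Then there is a family $\cA$ of at least $(1-\gamma)m$ disjoint transversals with
$\ex(\langle\cA\rangle,U)\le\gamma m$.
\end{lemma}

\begin{proof}
For $d=1$ take all singletons; the excess is $|Y_1|-\dim U\le2\beta m$.

Let $d=2$, and write $f(p,q)=f_U(p,q)$. For $\omega\subseteq Y$, call two elements
outside $\omega$ related if \eqref{EQ:SECOND} equals $1$. By the description
above, this relation divides $Y\setminus\omega$ into classes of pairwise related
elements. Suppose that a class has $x$ elements in $Y_1$ and $y$ in $Y_2$. The
number $xy-x(x-1)-y(y-1)$ is $1$ if $x=y=1$, and is at most $0$ otherwise. Let
$\nu(\omega)$ be the number of classes with $x=y=1$, and consider the operator
\[
\mathcal D=(1-p)(1-q)\,\partial_p\partial_q-(1-p)^2\partial_p^2-(1-q)^2\partial_q^2.
\]
For the random set $\omega=Y_{(p,q)}$, the three terms of $\mathcal Df$ are the
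expectations of $\sum xy$, $\sum x(x-1)$ and $\sum y(y-1)$, summed over the
classes. Hence $\E\,\nu(\omega)\ge\mathcal Df(p,q)$.

Let $\theta>0$ be small, and fix a smooth probability density $\phi$ with compact
support in $(0,\theta)^2$. We have $\mathcal D(mpq)=m(1-p)(1-q)$, so integration
by parts gives
\[
\int\phi\,\mathcal Df\ge(1-\theta)^2m-C_\phi\,\beta m\ge(1-3\theta)m
\]
if $\beta\le\theta$ is small enough. Thus $\E\,\nu(\omega)\ge(1-3\theta)m$ for some
$p,q<\theta$. Since $\E|\omega|\le3\theta m$, some $\omega$ satisfies
$\nu(\omega)-|\omega|\ge(1-6\theta)m$. As $\nu(\omega)\le(1+\beta)m$, we get
$|\omega|\le7\theta m$. The $\nu(\omega)$ pairs are disjoint transversals and
belong to $U+2^\omega$, so their span has excess at most $|\omega|$. Taking
$\theta\le\gamma/7$ settles this case.

Let $d\ge3$, and put $U_j=U|_{Y_1\cup Y_j}$ for $j\ge2$. Setting $p_i=1$ for
$i\ne1,j$ and using \eqref{EQ:TRACE}, we see that $U_j$ satisfies the hypothesis
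for $d=2$ with $2\beta$ in place of $\beta$. Apply that case with a small
$\gamma'$ in place of $\gamma$, to get a matching between $Y_1$ and $Y_j$. All but
$(d-1)(\gamma'+\beta)m$ elements of $Y_1$ are covered by all these matchings.
Each such element forms a transversal with its partners; let $\cA$ be the family
obtained.

The vectors $v\in\langle\cA\rangle$ with $v\cap(Y_1\cup Y_j)\in U_j$ for all $j$
form a subspace of codimension at most $(d-1)\gamma'm$. For such a $v$, choose
$u_j\in U$ agreeing with $v$ on $Y_1\cup Y_j$. Then $u_j+u_2$ belongs to
$U_0=U[Y\setminus Y_1]$, and $\dim U_0\le\beta m$ by the hypothesis. The vector
$v+u_2$ vanishes on $Y_1$ and agrees with $u_j+u_2$ on $Y_j$, so
$v\in U+\sum_{j\ge2}U_0|_{Y_j}$. Therefore
$\ex(\langle\cA\rangle,U)\le(d-1)(\gamma'+\beta)m$. It remains to choose $\gamma'$
and then $\beta$ small enough.
\end{proof}

\section{Recovering cuts from quotients}

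Call two sequences $(G_n)$ and $(G'_n)$ \emph{equivalent} if the Hausdorff
distance of $Q_k(G_n)$ and $Q_k(G'_n)$ tends to $0$ for every $k$. We fix two such
sequences and suppress the index: $G$ has $N$ nodes and edge set $E$, while $G'$
has $N'$ nodes and edge set $E'$. The notation $o(1)$ refers to $n\to\infty$.

By a \emph{partition} we mean a partition of $E$ into nonempty matchings, whose
number is bounded independently of $n$. A \emph{copy} of it assigns to each class
a possibly empty subset of $E'$, so that these subsets partition $E'$ and
\[
\rho_{G'}(X')=\rho_G(X)+o(1)
\]
for every union $X$ of classes. Here $X'$ denotes the union of the corresponding
subsets of $E'$. Every partition has a copy, and a copy of a refinement yields a
copy of the original partition. Since $E$ is the union of $2D-1$ matchings, any
bounded number of edge sets are unions of classes of a suitable partition.

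It is convenient to work with
\[
b_G(X)=\frac1N\dim U(G)[X]=\rho_G(E)-\rho_G(E\setminus X),\qquad
F_G(p)=\E\,b_G(E_p).
\]
For a copy we have $b_{G'}(X')=b_G(X)+o(1)$. Changing every coordinate of $p$ by
at most $\delta$ changes $F_G(p)$ by at most $D\delta$.

\begin{lemma}\label{LEM:COPY}
{\rm(a)} For every copy of a partition and every union $X$ of classes,
$|X'|/N'=|X|/N+o(1)$. {\rm(b)} Uniformly in $t\in[0,1]$, we have
$F_{G'}(t)=F_G(t)+o(1)$.
\end{lemma}

\begin{proof}
(a) A class $X$ is a matching, so $|X'|/N'\ge\rho_{G'}(X')=|X|/N+o(1)$. Summing
gives $|E'|/N'\ge|E|/N-o(1)$. The reverse inequality holds by symmetry, and so we
have asymptotic equality for every class.

(b) Give the edges of $G$ independent uniform labels from $[k]$. Let
$I\subseteq[k]$ contain each label independently with probability $t$, and let $Z$
be the set of edges with label in $I$. Given $I$, the set $Z$ is distributed as
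$E_{|I|/k}$. Hence $\E\,b_G(Z)\le F_G(t)+D/\sqrt k$. Fix labels for which this
holds with the expectation taken over $I$ only, and copy a partition that refines
the label classes. By Lemma \ref{LEM:CONVEX},
\[
F_{G'}(t)\le\E_I\,b_{G'}(Z')\le F_G(t)+D/\sqrt k+o(1).
\]
Here $k$ is arbitrary, and the roles of $G$ and $G'$ can be interchanged.
\end{proof}

The next lemma is the main step of the paper.

\begin{lemma}\label{LEM:MAIN}
Fix $d\ge1$ and $\eps>0$. For every $n$, let $\cA$ be a family of disjoint
$d$-element cuts of $G$. Number the edges of each cut by $1,\dots,d$, and let $X_j$
be the set of edges numbered $j$. Then there is a partition $\cP$, in which every
$X_j$ is a union of classes, with the following property. For every copy of $\cP$
and all large $n$, there is a family $\cA'$ of disjoint transversals of
$X_1',\dots,X_d'$ such that
\[
\frac{|\cA'|}{N'}\ge\frac{|\cA|}N-\eps\qquad\text{and}\qquad
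\ex(\langle\cA'\rangle,U(G'))\le\eps N'.
\]
\end{lemma}

\begin{proof}
Implied constants depend on $d$ and $D$ only. We may assume that $\eps<1/2$, and
it suffices to obtain errors $O(\eps)$. We use a small number $\tau$, where
$1/\tau$ is an integer, the integer $L=\tau^{-d}$, and a large integer $k$. They
are chosen in this order, independently of $n$.

\medskip

$1^\circ$\ We first find a density at which a little more random deletion has
almost no effect on the members of $\cA$. (This is the sprinkling idea of
percolation theory.) For $A\in\cA$ and $W\subseteq E$, let
\[
\Lambda_A(W)=U(G)[A\cup W]\,|_A.
\]
This space contains $A$, depends only on $W\setminus A$, and grows with $W$. The
function
\[
\Psi(s)=\frac1N\sum_{A\in\cA}\E\dim\Lambda_A(E_s)
\]
is increasing, with values in $[0,D]$. By the pigeonhole principle, there is a
$t\in[\eps/2,\eps]$ such that
\begin{equation}\label{EQ:PSI}
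\Psi(t+2\tau)-\Psi(t-2\tau)=O(\tau/\eps).
\end{equation}

\medskip

$2^\circ$\ Choose the labels, the set $I$ and the edge set $Z$ at random as in the
proof of Lemma \ref{LEM:COPY}(b). Independently, put each $A\in\cA$ into one of
the \emph{batches} $\cA_1,\dots,\cA_L$, uniformly and independently. Let
$B_\ell=\bigcup\cA_\ell$ and $W_\ell=Z\setminus B_\ell$. Then
\[
\bigoplus_{A\in\cA_\ell}\Lambda_A(W_\ell)\subseteq
U(G)[W_\ell\cup B_\ell]\,|_{B_\ell}\subseteq
\bigoplus_{A\in\cA_\ell}\Lambda_A(Z\cup B_\ell).
\]
Let $Ne_\ell$ be the difference of the dimensions of the two direct sums. By
\eqref{EQ:TRACE}, every $Y\subseteq B_\ell$ satisfies
\begin{equation}\label{EQ:SANDWICH}
0\le b_G(W_\ell\cup Y)-b_G(W_\ell)
-\frac1N\sum_{A\in\cA_\ell}\dim\Lambda_A(W_\ell)[Y\cap A]\le e_\ell.
\end{equation}

To estimate $\sum_\ell e_\ell$, fix $A\in\cA$, and condition on its batch $\ell$
and on $I$. Every other member of $\cA$ belongs to $\cA_\ell$ independently with
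probability $\tau^d$. So we can couple $B_\ell$ with a set $T$, distributed as
$E_\tau$ and independent of $Z$, so that $B_\ell\setminus A\subseteq T$. Outside
$A$ we then have $Z\setminus T\subseteq W_\ell$ and
$Z\cup B_\ell\subseteq Z\cup T$. If $|I|/k$ is within $\tau$ of $t$, then each of
$Z\setminus T$ and $Z\cup T$ contains the edges independently, with a probability
within $2\tau$ of $t$. By \eqref{EQ:PSI} and Chebyshev's inequality,
\[
\E\sum_\ell e_\ell=O\Big(\frac\tau\eps+\frac1{k\tau^2}\Big).
\]

Next, let
\[
\theta_\ell=\E\,b_G\big(W_\ell\cup(B_\ell)_t\big)-F_G(t),
\]
where the expectation refers only to the random subset $(B_\ell)_t$ of $B_\ell$.
Given $I$ and the batches, the set inside contains the edges independently, with
probability $t$ on $B_\ell$ and $|I|/k$ elsewhere. Thus
$\E\,\theta_\ell\le D/\sqrt k$. We can therefore fix the labels and the batches so
that
\begin{equation}\label{EQ:ZETA}
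\E_I\sum_\ell(\theta_\ell+2e_\ell)\le\zeta,\qquad
\zeta=O\Big(\frac\tau\eps+\frac1{k\tau^2}+\frac L{\sqrt k}\Big).
\end{equation}
We may take $\zeta$ positive and independent of $n$. It is as small as we wish if
$\tau$ and $k$ are chosen appropriately.

\medskip

$3^\circ$\ For a given $I$, define the \emph{type} of $A\in\cA_\ell$ as
$\Lambda_A(W_\ell)$, considered as a subspace of $2^{[d]}$. Let
$N\mu_{\ell,\Lambda}$ be the number of members of $\cA_\ell$ of type $\Lambda$, and
let $X_{\ell,\Lambda,j}$ be the set of their edges numbered $j$. The number $q$ of
pairs $(\Lambda,j)$ depends only on $d$. Choose $\cP$ so that the label classes,
and the sets $X_{\ell,\Lambda,j}$ for all $2^k$ choices of $I$, are unions of
classes. Consider any copy of $\cP$.

For $p=(p_{\Lambda,j})\in[0,1]^q$, define
\begin{align*}
g_\ell(p)&=\sum_\Lambda\mu_{\ell,\Lambda}\,f_\Lambda(p_{\Lambda,1},\dots,p_{\Lambda,d}),\\
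g'_\ell(p)&=\E\,b_{G'}\big(W'_\ell\cup(B'_\ell)_p\big)-b_{G'}(W'_\ell),
\end{align*}
where $(B'_\ell)_p$ contains the edges of $X'_{\ell,\Lambda,j}$ independently with
probability $p_{\Lambda,j}$. By Lemma \ref{LEM:CONVEX}, the value $g'_\ell(p)$ does
not decrease if each set $X'_{\ell,\Lambda,j}$ is selected as a whole with this
probability. After this change, only unions of classes occur, and we can pass to
$G$ with error $o(1)$. The edges of any one $A$ are still selected independently,
so \eqref{EQ:SANDWICH} gives $g'_\ell(p)\le g_\ell(p)+e_\ell+\delta$, where
$\delta=o(1)$ is nonnegative and independent of $p$, $\ell$ and $I$. Thus
\[
\Gamma_\ell(p)=g_\ell(p)+e_\ell+\delta-g'_\ell(p)
\]
is nonnegative. It is concave in each variable, since $g_\ell$ is multilinear.

\medskip

$4^\circ$\ We show that $\Gamma_\ell$ is small. Apply Lemma \ref{LEM:CONVEX} to the
copies of the label classes with $B'_\ell$ removed, and then Lemma
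\ref{LEM:COPY}(b). This gives
\[
\E_I\big(b_{G'}(W'_\ell)+g'_\ell(t)\big)\ge F_{G'}(t)=F_G(t)+o(1).
\]
On the other hand, the lower bound in \eqref{EQ:SANDWICH} shows that
\[
b_G(W_\ell)+g_\ell(t)\le F_G(t)+\theta_\ell.
\]
Subtracting, we get $\E_I\,\Gamma_\ell(t)\le\E_I(\theta_\ell+e_\ell)+o(1)$, and by
\eqref{EQ:ZETA},
\[
\E_I\sum_\ell(\Gamma_\ell(t)+e_\ell)\le\zeta+o(1).
\]
We also have $\E_I|Z'|=t|E'|$. By Markov's inequality, for large $n$ we can fix $I$
so that
\[
\sum_\ell(\Gamma_\ell(t)+e_\ell)\le3\zeta\qquad\text{and}\qquad|Z'|=O(\eps N').
\]
A nonnegative concave function on $[0,1]$ is bounded by $1/t$ times its value at
$t\le1/2$. Applying this to one variable at a time, we obtain
$\Gamma_\ell(p)\le(2/\eps)^q\,\Gamma_\ell(t)$ for all $p$.

Let $\Delta_\ell$ be the largest of the numbers $|g'_\ell(p)-g_\ell(p)|$ and
$\big||X'_{\ell,\Lambda,j}|/N'-\mu_{\ell,\Lambda}\big|$. Using Lemma
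\ref{LEM:COPY}(a) for the latter, we conclude that
\begin{equation}\label{EQ:DELTA}
\sum_\ell\Delta_\ell\le3(2/\eps)^q\zeta+o(1).
\end{equation}

\medskip

$5^\circ$\ Let $\beta$ be given by Lemma \ref{LEM:SPLIT} for $\gamma=\eps$ and any
number of sets up to $d$. Call $(\ell,\Lambda)$ \emph{good} if
$\Delta_\ell<\beta\mu_{\ell,\Lambda}$. If $\zeta$ is small enough and $n$ is large,
then by \eqref{EQ:DELTA} the sum of $\mu_{\ell,\Lambda}$ over the other pairs is at
most $\eps$.

Fix a good pair, and put $m=\mu_{\ell,\Lambda}N'$. The space $\Lambda$ contains
$[d]$, so $[d]$ is a disjoint union of minimal nonempty members of $\Lambda$. Let
$C$ be one of these, and let $Y=\bigcup_{j\in C}X'_{\ell,\Lambda,j}$. If all
variables except the $p_{\Lambda,j}$ with $j\in C$ are zero, then
\[
N'g_\ell(p)=m\prod_{j\in C}p_{\Lambda,j},\qquad N'g'_\ell(p)=f_U(p),
\quad\text{where } U=U(G')[W'_\ell\cup Y]\,|_Y.
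\]
So Lemma \ref{LEM:SPLIT} gives at least $(1-\eps)m$ disjoint transversals of the
sets $X'_{\ell,\Lambda,j}$ $(j\in C)$, whose span has excess at most $\eps m$ over
$U$. Note that $U\subseteq U(G')+2^{Z'}$.

Do this for every $C$, and join the resulting sets arbitrarily into at least
$(1-\eps)m$ disjoint transversals of all $d$ sets. Let $\cA'$ consist of these, for
all good pairs. Then $|\cA'|/N'\ge|\cA|/N-O(\eps)$, and the excess of
$\langle\cA'\rangle$ over $U(G')+2^{Z'}$ is $O(\eps N')$. Since $|Z'|=O(\eps N')$,
the same holds for its excess over $U(G')$.
\end{proof}

\section{Convergence of cycle matroids}

\subsection{Rebuilding the graph}

We now use the cuts found in Lemma \ref{LEM:MAIN} as the stars of a new graph.

\begin{lemma}\label{LEM:REBUILD}
Let $(G_n)$ and $(G'_n)$ be equivalent, and let $c_n:V(G_n)\to[k]$. Then there are
a twin $(H_n)$ of $(G'_n)$ and colorings $c'_n:V(H_n)\to[k]$ such that
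$P_r(H_n,c'_n)-P_r(G_n,c_n)\to0$ for every $r$.
\end{lemma}

\begin{proof}
$1^\circ$\ Fix $r\ge1$ and $\eps>0$. Implied constants may depend on $D$, $k$ and
$r$, but not on $\eps$. Refine $c$ to a coloring $\chi$ with $O(1)$ colors, in
which distinct nodes at distance at most $2r+1$ have different colors. A
$\chi$-colored $r$-ball can then be identified with a rooted graph $R$ on a set of
colors. The balls in $G$ isomorphic to $R$ are disjoint. Let $m_R$ be their number,
and let $V_R$ and $Y_R$ be the unions of their node sets and of their edge sets.

The \emph{kind} of a node $v$ consists of the following data: its color, the set
of those $R$ with $v\in V_R$, and, for each neighbor $u$, the color of $u$ and the
set of those $R$ with $uv\in Y_R$. There are $O(1)$ kinds. Let $n_\sigma$ be the
number of nodes of kind $\sigma$, and let $X_{\sigma,j}$ be the set of edges from
these nodes to nodes of color $j$. Every edge is in exactly two of the sets
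$X_{\sigma,j}$.

The stars of the nodes of kind $\sigma$ are disjoint cuts of equal size, and their
edges are numbered by the colors of the neighbors. Apply Lemma \ref{LEM:MAIN} to
each kind of positive degree. Take a common refinement of the resulting partitions
in which every $Y_R$ is a union of classes, and copy it. For large $n$ we get
families $\cA'_\sigma$ of subsets of $E'$.

Create $\lfloor n_\sigma N'/N\rfloor$ new nodes of kind $\sigma$, and assign
distinct members of $\cA'_\sigma$ to as many of them as possible. (Nodes whose kind
has degree $0$ are assigned the empty set.) Add $O(1)$ isolated nodes with
arbitrary colors, to make the total $N'$. An element of $E'$ is in at most two
assigned sets. If it is in two, let it join the corresponding nodes; otherwise put
it into a set $Z$. This defines a colored graph $H$ with edge set $E'\setminus Z$.
An edge of $H$ in $X'_{\sigma,j}$ joins a node of kind $\sigma$ to a node of color
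$j$. In particular, $H$ is simple and its degrees are at most $D$.

Call a node of $H$ \emph{complete} if it has an assigned set and this set is
disjoint from $Z$. By Lemmas \ref{LEM:COPY}(a) and \ref{LEM:MAIN}, we have
$|Z|=O(\eps N')$, and all but $O(\eps N')$ nodes are complete. The stars of $H$ are
the restrictions of the assigned sets to $E'\setminus Z$, and so
\begin{equation}\label{EQ:EXH}
\ex(U(H),U(G'-Z))=O(\eps N').
\end{equation}
It follows that $r_H(X)\le r_{G'}(X)+O(\eps N')$ for all $X\subseteq E(H)$.

\medskip

$2^\circ$\ We claim that the distributions of colored $r$-balls in $G$ and $H$
differ by $O(\eps)$. Fix $R$, and put $m=m_RN'/N$. Let $H_R$ be the subgraph of $H$
formed by the edges in $Y'_R$ and the nodes whose kind indicates membership in
$V_R$. It has $|R|m+O(1)$ nodes. Since
\[
r_{G'}(Y'_R)=N'\rho_G(Y_R)+o(N')=(|R|-1)m+o(N'),
\]
the graph $H_R$ has at least $m-O(\eps N')$ components.

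All but $O(\eps N')$ of these components consist of complete nodes. On such a
component the coloring is a covering map onto $R$. So the component is either
isomorphic to $R$ or has at least $2|R|$ nodes. Counting nodes, we see that at
least $m-O(\eps N')$ components consist of complete nodes and are isomorphic to
$R$.

Such a component is the $r$-ball of its root in $H$. Indeed, the following two
statements hold in $G$, and since they concern only the kind of a node, they hold
in $H$ with $Y'_R$ in place of $Y_R$. First, if a node of $V_R$ has a color at
distance less than $r$ from the root of $R$, then all its edges are in $Y_R$.
Second, an edge from a node of $V_R$ to a node whose color occurs in $R$ is in
$Y_R$. (The second statement uses that colors do not repeat within distance
$2r+1$.) As the numbers $m_RN'/N$ add up to $N'$, the claim follows.

\medskip

$3^\circ$\ The coloring $\chi$ of $H$ determines a coloring $c'$ with values in
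$[k]$. Let $r\to\infty$ and $\eps\to0$ slowly with $n$, where $\eps$ is small
compared with the constants that depend on $r$. Then $|Z|=o(N')$, the excess in
\eqref{EQ:EXH} is $o(N')$, and $P_r(H,c')-P_r(G,c)\to0$ for every fixed $r$.

As observed in \cite{Lov}, the total rank of a graph is within $1/r$ of
$1-\E(1/|B_r|)$, where $B_r$ is the $r$-ball about a random node. Hence
\[
\rho_H(E(H))=\rho_G(E)+o(1)=\rho_{G'}(E')+o(1).
\]
So the dimensions of $U(H)$ and $U(G'-Z)$ differ by $o(N')$, and therefore
$\ex(U(G'-Z),U(H))=o(N')$ as well. By Lemma \ref{LEM:REMOVAL}, deleting $o(N')$
further edges makes the two cycle matroids equal. This changes each $P_r(H,c')$ by
$o(1)$.
\end{proof}

\subsection{The characterization}

Lemma \ref{LEM:REBUILD} does not yet give a convergent twin, since $H_n$ may have
colorings that $G_n$ cannot imitate. We deal with this by choosing a limit with as
many colorings as possible, in the way existentially closed structures are found
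in model theory.

\begin{theorem}\label{THM:MAIN}
Let $(G_n)$ be a sequence of graphs with degrees at most $D$ and
$|G_n|\to\infty$.

{\rm(a)} The rank functions $\rho_{G_n}$ are quotient-convergent if and only if
$(G_n)$ has a local-global convergent twin. If the twin converges to the graphing
$\Hb$, then $\rho_{G_n}$ converges to $\rho_\Hb$.

{\rm(b)} Two quotient-convergent sequences have the same limit if and only if they
have twins with the same local-global limit.
\end{theorem}

\begin{proof}
A sequence is equivalent to each of its twins, because deleting $Z_n$ changes every
quotient by at most $|Z_n|/|G_n|$. So the ``if'' parts, and the statement about
$\Hb$, follow from the theorem of \cite{BBLT2} quoted in the introduction.

Suppose that $\rho_{G_n}$ is quotient-convergent. The \emph{profile} of a graph $G$
is the family $(Q_{k,r}(G))_{k,r\ge1}$. It is a point of a compact metrizable
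space, namely the product over $(k,r)$ of the spaces of nonempty closed subsets of
a simplex. Local-global convergence means convergence of profiles. Let $\cL$ be the
set of limits of profiles of twins of subsequences of $(G_n)$. This set is
nonempty, and it is closed by a diagonal argument.

There is a $\Pi=(\Pi_{k,r})\in\cL$ that is maximal under coordinatewise inclusion.
To see this, take a countable dense set in each simplex, and minimize over $\cL$ a
sum, with positive summable weights, of the distances of these points from the
corresponding sets $\Pi_{k,r}$. Let $(K_n)$ be a twin of a subsequence whose
profiles tend to $\Pi$. Since $\rho_{G_n}$ converges, $(K_n)$ is equivalent to the
whole sequence $(G_n)$.

Fix $m\ge1$. For every $k,r\le m$, choose colorings of $K_n$ whose statistics form
a $(1/m)$-net in $Q_{k,r}(K_n)$. The number of these can be bounded independently of
$n$, so they can be combined into one coloring with a bounded number of colors.
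Lemma \ref{LEM:REBUILD} gives a twin $(H^m_n)$ of $(G_n)$ such that, for large $n$
and all $k,r\le m$, every point of $\Pi_{k,r}$ is within $2/m$ of $Q_{k,r}(H^m_n)$.

Letting $m\to\infty$ slowly with $n$, we obtain a twin $(H_n)$ of $(G_n)$ such that
every limit point of its profiles contains $\Pi$. These limit points belong to
$\cL$, so they are all equal to $\Pi$. Thus $(H_n)$ is local-global convergent,
which proves (a). To get (b), apply (a) to the two sequences interlaced.
\end{proof}

\subsection{Highly connected graphs}

Let us call a graph \emph{$L$-solid} if it is $3$-connected and no set of at most
four nodes separates two sets of more than $L$ nodes each. Every $5$-connected
graph is $0$-solid, and $3$-connected expanders are $L$-solid with $L$ depending
only on $D$ and the expansion. A solid graph has essentially no twins but itself.
Asymptotic statements of this kind, covering the $5$-connected case, are proved in
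\cite{BTT} by means of graphings. We give a direct proof of the version we need.

\begin{lemma}\label{LEM:RIGID}
Let $G$ be $L$-solid and $\emptyset\ne Z\subseteq E(G)$. Let $H$ be a graph on $|G|$
nodes with the same cycle matroid as $G-Z$. Then $H$ can be made isomorphic to $G$
by adding and deleting $O(|Z|)$ edges, where the constant depends on $D$ and $L$.
\end{lemma}

\begin{proof}
We use the decomposition of $G-Z$ into blocks, followed by Tutte's decomposition
of the blocks \cite{Tut}, with its cycles triangulated. This is a
tree-decomposition in which adjacent bags share at most two nodes, and no bag
contains another. Every bag with more than three nodes has a $3$-connected torso,
and $G-Z$ contains a subdivision of this torso in which the edges of $G-Z$ inside
the bag are not subdivided.

Let $T$ be the set of endpoints of $Z$, and mark one bag containing each node of
$T$. Assume that there is more than one bag. As $G$ is $3$-connected, every leaf
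bag has a node of $T$ that is in no other bag, so it is marked. Thus at most $2|T|$
bags are marked or have degree at least $3$ in the tree, and the remaining bags
form fewer than $2|T|$ paths.

Such a path has at most $2L+5$ bags. Otherwise, let $B$ be the union of its first
$L+5$ bags, and let $S$ consist of the at most four nodes that these bags share
with the other bags. Each bag along the path brings a new node, so both
$B\setminus S$ and $V(G)\setminus B$ have more than $L$ nodes. Since $B\setminus S$
avoids $T$, the set $S$ separates them in $G$, a contradiction.

So there are $O(|Z|)$ bags, and all but $O(|Z|)$ nodes are \emph{ordinary}, meaning
that they are not in $T$ and are in one bag only. An ordinary node $v$ has degree
at least $3$, so its bag has a $3$-connected torso. Let $K$ be the subdivision of
this torso. The star of $v$ is a minimal cut of $K$, and $K-v$ is $2$-connected.
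The edges of $K$ form a $2$-connected subgraph $K'$ of $H$. In $K'$, too, the star
of $v$ is a minimal cut, and all remaining edges lie on one side of it. Hence it is
the star in $K'$ of a node $\varphi(v)$.

Adjacent ordinary nodes $u,v$ are in the same bag and have different stars, so the
edge $uv$ joins $\varphi(u)$ and $\varphi(v)$ in $H$. This accounts for all but
$O(|Z|)$ edges of $H$. Since $H$ has rank at least $|G|-1-|Z|$, it has at least
this many non-isolated nodes. So the image of $\varphi$ has $|G|-O(|Z|)$ nodes.
Modifying and extending $\varphi$ at $O(|Z|)$ nodes, we get the required bijection.
\end{proof}

\begin{corollary}\label{COR:SOLID}
Let the graphs $G_n$ be $L$-solid for a fixed $L$; for example, let them be
$5$-connected. Then $\rho_{G_n}$ is quotient-convergent if and only if $(G_n)$ is
local-global convergent.
\end{corollary}

\begin{proof}
Changing $o(|G_n|)$ edges changes each $Q_{k,r}(G_n)$ by $o(1)$. Apply Theorem
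\ref{THM:MAIN} and Lemma \ref{LEM:RIGID}, deleting one more edge if $Z_n$ is empty.
\end{proof}

\begin{example}\label{EXA:RING}
The following variant of the twisted ladders of \cite{BTT} shows that
$4$-connectivity is not enough. Arrange $n\ge3$ copies of $K_5$ in a ring, with one
special node in each, and put two new nodes $a_i,b_i$ between any two consecutive
copies. In $G_n$, join $a_i$ to all nodes of both neighboring copies, and $b_i$ to
their non-special nodes. To get $G'_n$, interchange the roles of $a_i$ and $b_i$
towards the right-hand copy, for every $i$. Both graphs are $4$-connected.

After deleting nine edges to open the ring, the two graphs differ by Whitney
twists. The sequence $(G_n)$ is locally convergent and hyperfinite, so it is
local-global convergent \cite{HLS}. Hence the matroids of
$G_3,G'_3,G_4,G'_4,\dots$ converge. But this sequence is not even locally
convergent: a seventh of the nodes of $G_n$ have degree $10$, and no node of $G'_n$
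does. Since $3$-connected graphs are determined by their matroids, the example also
shows that the deletion of edges cannot be omitted from Theorem \ref{THM:MAIN}.
\end{example}

\begin{remark}
Theorem \ref{THM:MAIN} concerns individual sequences. It does not decide for which
graphings $\Gb$ \emph{every} sequence converging locally to $\Gb$ has convergent
matroids. By \cite{HLS,BBLT2}, hyperfinite graphings have this property; we do not
know whether any other local limit of finite graphs does.
\end{remark}

\section{Bases of the matroid of a graphing}

Let $\Gb$ be a graphing on the standard probability space $(J,\lambda)$, with edge
set $E$; see \cite{Book} for the definition and for the Mass Transport Principle.
For a Borel set $X\subseteq E$, let $X_x$ be the node set of the component of
$(J,X)$ containing $x$, and put
\[
\rho(X)=1-\int_J\frac{d\lambda(x)}{|X_x|},\qquad
\eta(X)=\frac12\int_J\deg_X(x)\,d\lambda(x).
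\]
We ignore sets of measure zero. The setfunction $\rho$ is increasing and submodular
\cite{Lov}, and $\rho\le\eta$. A Borel set $T$ is \emph{independent} if
$\rho(T)=\eta(T)$, and it is a \emph{basis} if in addition $\rho(T)=\rho(E)$.

We use the following facts from \cite{BBLT2,BIS}. Subsets of independent sets are
independent. Every independent subset of $X$ extends to an independent subset of
$X$ of measure $\rho(X)$. The bases are the \emph{hyperfinite essential spanning
forests}: the forests whose trees have at most two ends, and which have a single
tree in each finite component of $\Gb$ and only infinite trees in the infinite
components.

The \emph{base polytope} $\Bf$ consists of the Borel functions $f\ge0$ on $E$ such
that $\int_Xf\,d\eta\le\rho(X)$ for all Borel sets $X$, with equality for $X=E$.
These are the densities of the minorizing measures of total mass $\rho(E)$. They
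satisfy $f\le1$.

\begin{theorem}\label{THM:BASES}
The extreme points of $\Bf$ are exactly the indicator functions of the hyperfinite
essential spanning forests of $\Gb$.
\end{theorem}

\begin{proof}
An indicator function $\one_T$ belongs to $\Bf$ if and only if $T$ is a basis, and
then it is clearly extreme. Let $f\in\Bf$ be a function that is not $0$-$1$ valued.
We show that $f$ is not extreme, by adapting the symmetric exchange property of
finite matroids \cite{Bru}.

\medskip

$1^\circ$\ We represent $f$ by a random basis. For every chain
$X_1\subseteq\dots\subseteq X_k=E$ there is a basis $T$ with
$\eta(T\cap X_i)=\rho(X_i)$ for all $i$. Applied to the level sets of a
stepfunction $w$, this gives a basis with $\int_Tw\,d\eta\ge\int wf\,d\eta$. By the
Hahn--Banach Theorem, $f$ is a limit in $L^1(\eta)$ of convex combinations of
indicator functions of bases.

A proper Borel edge-coloring with $2D-1$ colors defines measure-preserving
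involutions of $J$. These generate a countable group $\Gamma$ whose orbits are the
components of $\Gb$. An edge set $T$ in the component of $x$ is encoded by a point
of the compact space $\Omega=\{0,1\}^{\Gamma\times[2D-1]}$, whose coordinate $(g,i)$
records whether $T$ has an edge of color $i$ at $gx$. In this way every basis, and
so every convex combination of bases, defines a $\Gamma$-invariant probability
measure on $J\times\Omega$ with first marginal $\lambda$.

The measures with first marginal $\lambda$ form a compact set under convergence of
the integrals of the functions $u(x)v(\omega)$, where $u$ is bounded Borel and $v$
is continuous. Take a limit point of the measures approximating $f$. It is
invariant, and it describes a random edge set $T$ in the component of $x$ that
contains each edge $e$ with probability $f(e)$. Moreover, $\E(1/|T_x|)=1-\rho(E)$,
since $1/|T_x|$ is a uniform limit of functions of balls about $x$.

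Now take two such sets $T_1,T_2$, conditionally independent given $x$. The
resulting invariant measure on $J\times\Omega^2$ defines a graphing $\Gb^*$, whose
components project isomorphically onto those of $\Gb$. Borel subsets of $E$ lift to
$\Gb^*$ with the same values of $\rho$ and $\eta$, and we use the same notation
there. Both $T_1$ and $T_2$ are bases of $\Gb^*$, and
\begin{equation}\label{EQ:MARGINAL}
\rho(T_i\cap X)=\eta(T_i\cap X)=\int_Xf\,d\eta\qquad(X\subseteq E).
\end{equation}
Since $f(1-f)$ is not zero, $T_1$ and $T_2$ differ on a set of positive measure.

We need one consequence of the Mass Transport Principle. If a finite nonempty
subset is selected in a Borel way from each member of a Borel family of disjoint
infinite connected sets, then the union of the family has measure zero. Call the
two-way infinite path in a two-ended tree its \emph{trunk}. It follows that a Borel
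set of edges that meets the trunk of a tree of $T_i$ almost surely meets it
infinitely often in both directions.

\medskip

$2^\circ$\ Deleting an edge $e\in T_i$ splits its tree into two \emph{sides}. Call a
side \emph{admissible} if it is finite or both sides are infinite. We say that an
edge $e'\ne e$ \emph{replaces $e$ in $T_i$} if some admissible side of $e$ contains
exactly one endpoint of $e'$. We claim that almost every component in which
$T_1\ne T_2$ has edges $e,e'$ such that $e'$ replaces $e$ in $T_1$, and $e$ replaces
$e'$ in $T_2$.

Choose an edge $e=xy$ in the symmetric difference, if possible one with a finite
side in the forest containing it. By symmetry, assume that $e\in T_1\setminus T_2$.
Let $S\ni x$ be an admissible side of $e$, finite if possible.

If $T_2$ contains an $x$--$y$ path, let $e'$ be an edge of this path with exactly
one endpoint in $S$. Each side of $e'$ contains exactly one of $x$ and $y$, so this
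pair will do. Otherwise, the tree of $T_2$ containing $x$ is infinite and avoids
$y$. If some ray in $T_2$ starting at $x$ leaves $S$, let $e'$ be an edge of this ray
with exactly one endpoint in $S$. The side of $e'$ containing $x$ is admissible,
because the other side is infinite, and again we are done.

In the remaining case, all rays in $T_2$ starting at $x$ stay in $S$. Then $S$ is
infinite, so $e$ is on a trunk $M$ of $T_1$. By the choice of $e$, every edge of
$T_2$ with a finite side belongs to $T_1$. Suppose that the tree of $T_2$ containing
$x$ has one end. Then its ray from $x$ is contained in $T_1$, so it is one half of
$M$. Thus $M\setminus T_2$ is nonempty and bounded in one direction, which happens
only on a null set.

Suppose finally that this tree has two ends. Then its trunk $M'$ is contained in
$S$. Map every node of $M'$ to the node of $M$ nearest to it in $T_1$. This map has
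finite fibers, and its image is bounded in one direction. The nodes with an extreme
image form a finite nonempty subset of $M'$, so this too happens only on a null
set. The claim is proved.

\medskip

$3^\circ$\ Say that $e'$ replaces $e$ \emph{within $R$} if, for a suitable side $S$
in the definition, the endpoint of $e'$ in $S$ is at distance at most $R$ from $e$ in
the tree, and $S$ is either infinite or has at most $R$ nodes. A component has only
countably many pairs of edges. So by $2^\circ$ there are $R$, $\delta>0$ and a Borel
family of pairs $(e,e')$ of edges of $\Gb$, of positive measure, with the following
property. Given the pair, each of the events ``$e'$ replaces $e$ in $T_1$ within
$R$'' and ``$e$ replaces $e'$ in $T_2$ within $R$'' has probability at least $\delta$.

Using a Borel coloring, we pass to a subfamily of positive measure in which
different pairs are at distance more than $R+2$. Let $A$ and $A'$ be the sets of
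first and of second members. They are disjoint, the map $e\mapsto e'$ preserves
measure, and $f\ge\delta$ on $A\cup A'$. We claim that every Borel set $X\subseteq E$
satisfies
\begin{equation}\label{EQ:SLACK}
\rho(X)-\int_Xf\,d\eta\ge\frac\delta4\,\eta\{e\in A\setminus X:~e'\in X\}.
\end{equation}

In $\Gb^*$, let $A_0$ be the set of those $e\in A\setminus X$ for which $e'\in X$ and
$e'$ replaces $e$ in $T_1$ within $R$. Let $A'_0$ be the set of their partners. The
right side of \eqref{EQ:SLACK} is at most $\eta(A_0)/4$. For $e\in A_0$, choose a
side $S$ as above in a Borel way, and let $C_e$ be the component of
$T_1\setminus A_0$ that contains the endpoint of $e$ in $S$.

Since the pairs are far apart, $C_e$ contains exactly one endpoint of $e'$. If $S$
is finite, then $C_e=S$, and no other edge of $A_0$ touches it. If $S$ is infinite,
then $e$ is on a trunk, and $C_e$ is the finite piece between $e$ and the next edge
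of $A_0$ on that trunk. So every $C_e$ is finite, and it arises from at most two
edges $e$.

Define the density of a Borel family of disjoint finite connected sets $C$ as the
integral of the function that is $1/|C|$ on $C$ and $0$ elsewhere. By the Mass
Transport Principle, the sets $C_e$ have density at least $\eta(A_0)/2$. Adding
$A'_0$ to $T_1\setminus A_0$ merges each of them with another component. A finite
component formed from $j\ge2$ pieces loses $j-1\ge j/2$ of them in the count, and an
infinite one loses all of its finite pieces. Hence the density of finite components
drops by at least $\eta(A_0)/4$, that is,
\[
\rho\big((T_1\setminus A_0)\cup A'_0\big)-\rho(T_1\setminus A_0)\ge\eta(A_0)/4.
\]
Now $T_1\cap X\subseteq T_1\setminus A_0$ and $A'_0\subseteq X$. Monotonicity and
submodularity give
\[
\rho(X)\ge\rho\big((T_1\cap X)\cup A'_0\big)\ge\rho(T_1\cap X)+\eta(A_0)/4,
\]
and \eqref{EQ:SLACK} follows by \eqref{EQ:MARGINAL}.

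Inequality \eqref{EQ:SLACK} shows that $f+\frac\delta4(\one_{A'}-\one_A)\in\Bf$. The
same argument with $T_2$ shows that $f-\frac\delta4(\one_{A'}-\one_A)\in\Bf$. So $f$
is not extreme.
\end{proof}

\end{document}
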